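\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On the size of the best constant in the Hardy--Sobolev--Maz'ya
inequality for convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the largest amount by which the Hardy--Sobolev--Maz'ya constant
of a convex polyhedron in $\R^N$ with $M$ facets can fall below that of the
half-space has exact order $\min\{\log M,N\}$ for large $M$ and $N$. In large
dimensions there are nearly round convex domains that lose a fixed fraction of
the constant. The same domains show that the Faber--Krahn inequality fails for
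the Hardy operator.
\end{abstract}

\section{Introduction}

Let $N\ge3$ and $2^*=\frac{2N}{N-2}$. For an open convex set
$\Omega\subsetneq\R^N$ we write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and
\[
Q_\Omega(u)=\int_\Omega|\nabla u|^2dx-\frac14\int_\Omega\frac{u^2}{d^2}\,dx .
\]
Hardy's inequality says that $Q_\Omega\ge0$ on $C_0^\infty(\Omega)$, and the
factor $\frac14$ cannot be increased. The Hardy--Sobolev--Maz'ya inequality is
the stronger statement
\begin{equation}\label{HSM}
Q_\Omega(u)\ge C(\Omega)\|u\|_{2^*}^2,\qquad u\in C_0^\infty(\Omega),
\end{equation}
where $C(\Omega)$ will always denote the best constant. Maz'ya \cite{M} proved
that the constant of a half-space, which we call $\kappa_N$, is positive.
Filippas, Maz'ya and Tertikas \cite{FMT} proved that $C(\Omega)>0$ for smooth
bounded convex domains, and Frank and Loss \cite{FL} obtained a positive lower
bound that depends only on $N$. Clearly $C(\Omega)$ does not exceed the Sobolev
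constant \cite{A,T}
\begin{equation}\label{SN}
S_N=\pi N(N-2)\left(\frac{\Gamma(N/2)}{\Gamma(N)}\right)^{2/N}
=\left(\frac{\pi e}{2}+o(1)\right)N .
\end{equation}

Tertikas and Tintarev \cite{TT} showed that for $N\ge4$ the constant $\kappa_N$
(denoted there by $\kappa_{1,N-1}$) is attained and is smaller than $S_N$.
Benguria, Frank and Loss \cite{BFL} showed that $\kappa_3=S_3$, and that the
unit ball $B$ has $C(B)=\kappa_N$. The third open problem of \cite{TT} asks how
$C(\Omega)$ is related to $\kappa_N$, and in particular whether the two are
equal for convex $\Omega$. The question is repeated in \cite{BFL} and
\cite{FL}.

In this paper we find the order of magnitude of the largest gap between the two
constants. It is governed by the number of facets. Let $\mathcal P_{M,N}$ be
the class of nonempty sets $P\subsetneq\R^N$ that are intersections of at most
$M$ open half-spaces.

\begin{theorem}\label{main}
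There are absolute constants $c_1,c_2>0$ and $N_0$ such that, for all
$M,N\ge N_0$,
\[
c_1\min\{\log M,N\}\le\kappa_N-\inf_{P\in\mathcal P_{M,N}}C(P)
\le c_2\min\{\log M,N\}.
\]
For the cube one has $c_1\log N\le\kappa_N-C((0,1)^N)\le c_2\log N$ whenever
$N\ge N_0$.
\end{theorem}

We shall see that $\kappa_N/S_N\to1$, so that $\kappa_N$ has order $N$. Thus,
as $N\to\infty$, the half-space gives the asymptotically correct constant for
the class $\mathcal P_{M,N}$ if and only if $\log M=o(N)$. Among all convex
domains a fixed fraction of the constant is lost.

This loss also appears in the older problem of the $L^2$ remainder. For bounded
convex $\Omega$ set
\[
\lambda(\Omega)=\inf\{Q_\Omega(u):\ u\in C_0^\infty(\Omega),\ \|u\|_2=1\}.
\]
Brezis and Marcus \cite{BM} asked whether $\lambda(\Omega)|\Omega|^{2/N}$ has a
positive lower bound depending only on $N$. M.~Hoffmann-Ostenhof,
T.~Hoffmann-Ostenhof and Laptev \cite{HHL} proved that it does, with the bound
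$\frac N4|B|^{2/N}$; see also \cite{EL,FL}. Without the Hardy term the optimal
domain is the ball, by the Faber--Krahn inequality. With the Hardy term this is
no longer so, even among nearly round domains.

\begin{theorem}\label{round}
For every $\rho\in(0,1)$ there is $c>0$ with the following property. For all
sufficiently large $N$ there is a smooth convex domain $\Omega$ with
$\rho B\subset\Omega\subset B$ such that
\[
C(\Omega)\le(1-c)\,\kappa_N\qquad\text{and}\qquad
\lambda(\Omega)\le(1-c)\,\lambda(B).
\]
\end{theorem}

Our estimates in the opposite direction are explicit and hold in every
dimension.

\begin{theorem}\label{lower}
Let $N\ge3$.
\begin{description}
\item[a)] Every $P\in\mathcal P_{M,N}$, $M\ge1$, satisfies
\[
C(P)\ge\left(1-\frac{\log M+4}{N}\right)S_N .
\]
In particular, $(1-4/N)S_N\le\kappa_N\le S_N$.
\item[b)] There are numbers $\vartheta_N>\frac13$ with $\vartheta_N\to\frac45$
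such that $C(\Omega)\ge\vartheta_NS_N$ for every open convex set
$\Omega\subsetneq\R^N$.
\end{description}
\end{theorem}

\begin{corollary}\label{limits}
There is $c>0$ such that all limit points, as $N\to\infty$, of the sequences
\begin{equation}\label{ratios}
\inf_\Omega\frac{C(\Omega)}{\kappa_N}\qquad\text{and}\qquad
\inf_\Omega\frac{\lambda(\Omega)|\Omega|^{2/N}}{\lambda(B)|B|^{2/N}}
\end{equation}
lie in $[\frac45,1-c]$. The infima are taken over bounded convex domains in
$\R^N$.
\end{corollary}

As in \cite{BN} and \cite{TT}, a strict inequality between constants restores
compactness. Let $\mathcal H(\Omega)$ be the completion of $C_0^\infty(\Omega)$
in the norm $Q_\Omega^{1/2}$.

\begin{corollary}\label{exist}
For the domains of Theorem~\ref{round} the constant $C(\Omega)$ is attained in
$\mathcal H(\Omega)$.
\end{corollary}

Here is a heuristic explanation of Theorem~\ref{round}. Fix $\gamma<1$ and take
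exponentially many random unit vectors $\theta_j$. If their number is chosen
correctly, then $\max_j\omega\cdot\theta_j=\gamma+O(1/N)$ for most unit vectors
$\omega$. Along most rays the distance to the boundary of the polytope
$\{x:\,x\cdot\theta_j<\gamma\text{ for all }j\}$ is then
$\gamma(1-|x|)+O(1/N)$. A radial function therefore feels the potential
\[
\frac1{4\gamma^2(1-|x|)^2},
\]
whose coefficient is larger than the critical value $\frac14$. The fluctuations
of the boundary cut this potential off at distance $O(1/N)$ from the unit
sphere. It still lowers the Rayleigh quotient by a multiple of $N^2$, which is
the order of $\lambda(B)$ itself.

Random polytopes of this kind were used by Nazarov \cite{N} to construct convex
sets of large Gaussian perimeter. The proof of Theorem~\ref{lower} combines the
mass transportation proof of the Sobolev inequality, due to Cordero-Erausquin,
Nazaret and Villani \cite{CNV}, with the vector field method for Hardy
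inequalities (see, e.g., \cite{BFT}). The two vector fields interact through
the component of the transport map in the direction of $\nabla d$. We control
this component by restricting the target measure, and this is where the number
of facets enters.

Section 2 contains preliminary computations. In Section 3 we prove
Theorem~\ref{lower}, and in Section 4 we construct test functions on polyhedra.
Theorems~\ref{main} and \ref{round} and the corollaries are proved in
Section 5. Section 6 contains remarks and open problems.

Throughout, $\sigma$ is the uniform probability measure on $\Sph$, and
$t_+=\max\{t,0\}$. By mollification, Lipschitz functions with compact support
in $\Omega$ are admissible in the definitions of $C(\Omega)$ and
$\lambda(\Omega)$.

\section{Preliminary computations}

Let
\[
f(x)=(1+|x|^2)^{-\frac{N-2}2},\qquad Z=\int_{\R^N}\frac{dx}{(1+|x|^2)^N}.
\]
The function $f$ is an extremal for the Sobolev inequality. It satisfies
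$-\Delta f=N(N-2)(1+|x|^2)^{-2}f$, and $S_N=N(N-2)Z^{2/N}$. Set
\[
J(u)=N(N-2)\int_{\R^N}\frac{u^2}{(1+|x|^2)^2}\,dx .
\]

\begin{lemma}\label{ground}
If $\chi$ is a Lipschitz function with compact support and $u=f\chi$, then
\[
\int|\nabla u|^2=J(u)+\int f^2|\nabla\chi|^2\qquad\text{and}\qquad
J(u)\le S_N\|u\|_{2^*}^2 .
\]
\end{lemma}

\begin{proof}
For the identity, multiply the equation for $f$ by $f\chi^2$ and integrate by
parts. The inequality is H\"older's.
\end{proof}

Let $p(a)=\sigma\{\omega:\omega_1>a\}$ be the measure of a spherical cap.

\begin{lemma}\label{caps}
For $a>0$ and $s\ge0$,
\begin{equation}\label{cap1}
p(a)\le\tfrac12e^{-(N-1)a^2/2},\qquad
p\Big(a+\frac s{Na}\Big)\le e^{-s/2}p(a).
\end{equation}
If $N\ge10$ and $N^{-1/2}\le a\le\frac14$, then
\begin{equation}\label{cap2}
p(a)\ge\tfrac13e^{-3Na^2}.
\end{equation}
\end{lemma}

\begin{proof}
On $(-1,1)$ we have $-p'=g$, where $g(t)=g(0)(1-t^2)^{(N-3)/2}$. For $0<a<1$,
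\[
p(a)\le\frac1a\int_a^1t\,g(t)\,dt=\frac{(1-a^2)g(a)}{(N-1)a}.
\]
Hence $-(\log p)'(a)\ge(N-1)a\ge Na/2$. Integration gives (\ref{cap1}), since
$p(0)=\frac12$ and $p=0$ on $[1,\infty)$.

From $\int g=1$ and $1-t^2\le e^{-t^2}$ we get
$g(0)\ge\sqrt{(N-3)/(2\pi)}$, which is at least $\sqrt N/3$ when $N\ge10$. For
$a\le\frac14$ we have $1-4a^2\ge e^{-6a^2}$. So
$p(a)\ge a\,g(2a)\ge\frac13a\sqrt N\,e^{-3Na^2}$, and (\ref{cap2}) follows.
\end{proof}

The next lemma is the only place in the proof of Theorem~\ref{lower} where the
concavity of $d$ is used.

\begin{lemma}\label{hardy}
Let $\Omega\subsetneq\R^N$ be open and convex, let $u\ge0$ be Lipschitz with
compact support in $\Omega$, and let $k\ge0$. Set $z=k\,d\,u^{2/(N-2)}$. Then
\[
\int_\Omega\frac ud\,(1-z)_+^2\,\nabla u\cdot\nabla d
\ge\frac12\int_\Omega\frac{u^2}{d^2}\,(1-z^2)_+ .
\]
\end{lemma}

\begin{proof}
For $\xi\ge0$ and $t>0$ define the $C^1$ function
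\[
F(\xi,t)=\frac1t\int_0^\xi\zeta\,\big(1-kt\zeta^{2/(N-2)}\big)_+^2\,d\zeta .
\]
For $b\ge0$ we have
$-\partial_t\big(t^{-1}(1-bt)_+^2\big)=t^{-2}(1-b^2t^2)_+$. Therefore
\[
-F_t(\xi,t)=\frac1{t^2}\int_0^\xi\zeta\,\big(1-k^2t^2\zeta^{4/(N-2)}\big)_+d\zeta
\ge\frac{\xi^2}{2t^2}\big(1-k^2t^2\xi^{4/(N-2)}\big)_+ .
\]
The function $F(u,d)$ is nonnegative, Lipschitz and compactly supported in
$\Omega$. Since $d$ is concave, $\Delta d\le0$ in the sense of distributions.
Using also $|\nabla d|=1$ a.e., we obtain
\[
0\le\int\nabla\big(F(u,d)\big)\cdot\nabla d
=\int\frac ud\,(1-z)_+^2\,\nabla u\cdot\nabla d+\int F_t(u,d),
\]
and the lemma follows.
\end{proof}

\section{Lower bounds}

We use the following theorem of Brenier \cite{Br} and McCann \cite{Mc}; see
also \cite{CNV}. If $G_0$ and $G_1$ are compactly supported probability
densities on $\R^N$, there is a convex Lipschitz function $\varphi$ on $\R^N$
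whose gradient pushes $G_0\,dx$ forward to $G_1\,dy$, and
\begin{equation}\label{MA}
G_0=G_1(\nabla\varphi)\det D^2\varphi\qquad\text{a.e. on }\{G_0>0\}.
\end{equation}
Here $D^2\varphi\ge0$ is the Hessian in the sense of Aleksandrov. Its trace is
the absolutely continuous part of the nonnegative measure $\Delta\varphi$.

Let $\nu$ be the probability measure $Z^{-1}(1+|y|^2)^{-N}dy$.

\begin{proposition}\label{transport}
Let $\Omega\subsetneq\R^N$ be open and convex, and let $E\subset\R^N$ be a
compact set with $\nu(E)>0$. Suppose that $K\ge0$ and that
\[
y\cdot\nabla d(x)\le K\qquad\text{for all }y\in E\text{ and a.e. }x\in\Omega .
\]
Set $\beta=\nu(E)^{-1}\int_E|y|^2d\nu$. Then
\begin{equation}\label{tr}
\frac{C(\Omega)}{S_N}\ge\frac{N(N-2)}{(N-1)^2}\;\nu(E)^{2/N}\;
\frac{(1+\beta)^2}{4\beta+K^2},
\end{equation}
and the last factor is at least $1-K^2/4$.
\end{proposition}

\begin{proof}
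Let $u\ge0$ be Lipschitz with compact support in $\Omega$ and with
$\|u\|_{2^*}=1$. Put $v=u^{2/(N-2)}$, so that $u^{2^*}=u^2v^2=v^N$. Let
$T=\nabla\varphi$ push $u^{2^*}dx$ forward to the normalized restriction of
$\nu$ to $E$. Then $T\in E$ a.e. on $\{u>0\}$, and $\int u^{2^*}|T|^2=\beta$.
By (\ref{MA}) and the arithmetic-geometric mean inequality,
\[
\operatorname{tr}D^2\varphi\ge N\big(Z\nu(E)\big)^{1/N}v\,(1+|T|^2)
\qquad\text{a.e. on }\{u>0\}.
\]
Since $\nabla(u^2v)=\frac{2(N-1)}{N-2}\,uv\,\nabla u$, integration by parts
gives
\begin{equation}\label{A}
-2\int uv\,T\cdot\nabla u\ge\frac{N-2}{N-1}\int u^2v\operatorname{tr}D^2\varphi
\ge A,
\end{equation}
where
\[
A=\frac{N(N-2)}{N-1}\big(Z\nu(E)\big)^{1/N}(1+\beta).
\]

Fix $\alpha>0$ and set
\[
z=\alpha K\,d\,v,\qquad \eta=(1-z)_+^2,\qquad
X=u\Big(\frac{\eta}{2d}\nabla d-\alpha v\,T\Big).
\]
By Lemma~\ref{hardy} and (\ref{A}),
\[
2\int X\cdot\nabla u\ge\int\frac{u^2}{2d^2}(1-z^2)_++\alpha A .
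\]
Because $\eta\ge0$ and $T\cdot\nabla d\le K$ a.e. on $\{u>0\}$, we also have
\[
|X|^2\le\frac{u^2}{4d^2}\,(\eta^2+4z\eta)+\alpha^2u^{2^*}|T|^2
=\frac{u^2}{4d^2}\,(1-z^2)_+^2+\alpha^2u^{2^*}|T|^2 .
\]
We insert these two estimates into $|\nabla u|^2\ge2X\cdot\nabla u-|X|^2$ and
subtract the Hardy term. The terms containing $d$ form a square:
\[
Q_\Omega(u)\ge\alpha A-\alpha^2\beta
-\int\frac{u^2}{4d^2}\big(1-(1-z^2)_+\big)^2 .
\]
Now $(1-(1-z^2)_+)^2=\min\{z^4,1\}\le z^2$, and
$u^2z^2/d^2=\alpha^2K^2u^{2^*}$. Hence
\[
Q_\Omega(u)\ge\alpha A-\alpha^2\big(\beta+K^2/4\big).
\]
The maximum of the right hand side in $\alpha$ is $A^2/(4\beta+K^2)$. Since
$S_N=N(N-2)Z^{2/N}$, this is (\ref{tr}). The last assertion follows from
\[
(1+\beta)^2-(4\beta+K^2)(1-K^2/4)=(\beta-1+K^2/2)^2. \qedhere
\]
\end{proof}

\noindent{\em Proof of Theorem~\ref{lower}.} Under $\nu$, the variable
$t=\log|y|$ has density proportional to $(\cosh t)^{-N}$. In particular,
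$\nu(\overline B)=\frac12$.

a) Write $P$ as an intersection of $M$ half-spaces, possibly with repetitions,
and let $n_1,\dots,n_M$ be their inner unit normals. Then $\nabla d$ is a.e.
one of the $n_j$. Take
\[
K=\sqrt{\frac{2\log M}{N-1}},\qquad
E=\{y\in\overline B:\ y\cdot n_j\le K\text{ for all }j\}.
\]
By (\ref{cap1}), or by $p(0)=\frac12$ if $M=1$, we have $Mp(K)\le\frac12$. So
the directions $\omega$ with $\omega\cdot n_j\le K$ for all $j$ fill at least
half of the sphere, and $\nu(E)\ge\frac14$. Proposition~\ref{transport} and the
inequality $4^{-2/N}\ge1-(2\log4)/N$ give
\[
\frac{C(P)}{S_N}\ge1-\frac1{(N-1)^2}-\frac{2\log4}N-\frac{\log M}{2(N-1)}
\ge1-\frac{\log M+4}N .
\]

b) Take $E=\overline B$ and $K=1$, and let $\vartheta_N$ be the right hand side
of (\ref{tr}). Then
$\vartheta_N\ge\frac34\cdot2^{-2/3}\cdot\frac34>\frac13$. As $N\to\infty$ the
measure $\nu$ concentrates at $|y|=1$. Hence $\beta\to1$ and
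$\vartheta_N\to\frac45$. \qed

\section{Test functions on polyhedra}

Given unit vectors $\theta_1,\dots,\theta_M$ and $h>0$, let
\begin{equation}\label{P}
P=\{x:\ x\cdot\theta_j<h\text{ for all }j\},\qquad
H(\omega)=\max_j\,\omega\cdot\theta_j .
\end{equation}
We use polar coordinates $x=e^t\omega$, in which the distance to $\partial P$
is $d=h-e^tH(\omega)$. Let
\[
w(t)=|\Sph|\,(2\cosh t)^{2-N},
\]
so that $f^2|x|^{-2}dx=w(t)\,dt\,d\sigma(\omega)$. The following lemma reduces
the construction to a problem in one variable.

\begin{lemma}\label{reduce}
Let $0<a<b$ and $\eps>0$. Set
\[
\delta_0=\sigma\{H\le a\},\qquad \delta_1=\sigma\{H>b\},
\]
and assume that $\delta_1<1$. Let $\phi\not\equiv0$ be a Lipschitz function
with compact support in $\{t:(b+\eps)e^t<h\}$. Suppose that, for some $D>0$,
\begin{equation}\label{onedim}
\int_\R\left[\phi'^2+\left(\frac{\delta_1}{\eps^2}
-\frac{1-\delta_0-\delta_1}{4(he^{-t}-a)^2}\right)\phi^2\right]w\,dt
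\le-D\int_\R\phi^2w\,dt .
\end{equation}
Then there is a Lipschitz function $u\not\equiv0$, with compact support in
$P\cap\{\log|x|\in\supp\phi\}$, such that
\[
Q_P(u)\le\Big(1-\frac{4D}{N^2}\Big)J(u).
\]
\end{lemma}

\begin{proof}
Let
\[
\psi(\omega)=\min\big\{1,\ \eps^{-1}(b+\eps-H(\omega))_+\big\},\qquad
\chi=\phi(t)\psi(\omega),\qquad u=f\chi .
\]
On the support of $u$ we have $x\cdot\theta_j\le(b+\eps)e^t<h$, so this support
is a compact subset of $P$. Since $\delta_1<1$, we have $u\not\equiv0$.

The function $H$ is $1$-Lipschitz and $\psi=1$ on $\{H\le b\}$. Hence
$\int|\nabla_\omega\psi|^2d\sigma\le\delta_1/\eps^2$, and
\[
\int f^2|\nabla\chi|^2dx\le
\int_\R\Big(\phi'^2+\frac{\delta_1}{\eps^2}\phi^2\Big)w\,dt .
\]
The set $\{a<H\le b\}$ has measure $1-\delta_0-\delta_1$. For $\omega$ in this
set and $t\in\supp\phi$ we have $\psi=1$ and $0<d/|x|\le he^{-t}-a$. Therefore
\[
\int\frac{u^2}{4d^2}\,dx\ge
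\int_\R\frac{1-\delta_0-\delta_1}{4(he^{-t}-a)^2}\,\phi^2w\,dt .
\]
Lemma~\ref{ground} and (\ref{onedim}) now give
$Q_P(u)\le J(u)-D\int\phi^2w\,dt$. Finally, $(1+|x|^2)^2\ge4|x|^2$ implies that
$J(u)\le\frac{N^2}4\int\phi^2w\,dt$.
\end{proof}

We apply the lemma twice. The first application makes the heuristic argument of
the introduction precise.

\begin{proposition}\label{many}
For every $\gamma\in(0,1)$ there are $c\in(0,\frac12)$ and $C>0$ with the
following property. For all sufficiently large $N$ there are a polyhedron $P$
of the form (\ref{P}) with $h=\gamma$, and a Lipschitz function $u\not\equiv0$
with compact support in $P\cap\{e^{-C/N}\le|x|<1\}$, such that
\[
Q_P(u)\le(1-2c)J(u).
\]
\end{proposition}

\begin{proof}
The constant $\frac14$ in the one-dimensional Hardy inequality is sharp, and
that inequality is invariant under dilations. Since $\gamma<1$, there is
therefore $\Phi\in C_0^\infty(1,\infty)$ with $\int\Phi^2=1$ and
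\[
\gamma^2\int\Phi'^2\,d\tau<\int\frac{\Phi^2}{4\tau^2}\,d\tau .
\]
Fix $s$ so large that $(s+1)e^{-s/2}<1$ and that the number $\ell$ defined by
\begin{equation}\label{ell}
\begin{split}
2\ell={}&\big(1-e^{-s}-(s+1)e^{-s/2}\big)\int\frac{\Phi^2}{4\tau^2}\,d\tau\\
&-\gamma^2\int\Phi'^2\,d\tau-(s+1)^3e^{-s/2}
\end{split}
\end{equation}
is positive. None of these choices depends on $N$. Set
\[
R=s+1,\quad \eps=\frac1{N\gamma},\quad a=h=\gamma,\quad b=\gamma+s\eps,\quad
M=\lceil s/p(\gamma)\rceil .
\]

Choose $\theta_1,\dots,\theta_M$ independently with law $\sigma$. The
expectation of $\delta_0$ is $(1-p(\gamma))^M\le e^{-s}$, so we can fix a
choice for which $\delta_0\le e^{-s}$. For every choice, (\ref{cap1}) gives
\[
\delta_1\le Mp(b)\le(s+1)e^{-s/2}.
\]

Define $\phi(t)=\Phi(\tau)$, where $t=-R\eps\tau/\gamma$. On the support of
$\phi$ we have $\tau>1$, and therefore
\[
he^{-t}\ge\gamma+R\eps\tau>b+\eps,
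\]
as Lemma~\ref{reduce} requires. On this support also $-C/N\le t<0$, with $C$
independent of $N$. Consequently, uniformly on $\supp\phi$ as $N\to\infty$,
\[
\frac{w(t)}{w(0)}\to1,\qquad \frac{he^{-t}-a}{R\eps\tau}\to1 .
\]
Moreover, $\phi'^2=\gamma^2\Phi'^2/(R\eps)^2$. The left hand side of
(\ref{onedim}), divided by $\int\phi^2w\,dt$, is thus equal to
\[
\frac1{(R\eps)^2}\left(\gamma^2\int\Phi'^2\,d\tau+R^2\delta_1
-(1-\delta_0-\delta_1)\int\frac{\Phi^2}{4\tau^2}\,d\tau+o(1)\right).
\]
By (\ref{ell}), for large $N$ this is at most $-D$, where
$D=\ell/(R\eps)^2=\ell\gamma^2N^2/R^2$. Lemma~\ref{reduce} gives the assertion
with any $c\in(0,\frac12)$ such that $c\le2\ell\gamma^2/R^2$.
\end{proof}

In the second application the number of facets is prescribed. We say that
$\theta_1,\dots,\theta_M$ are {\em well spread} if the caps of measure $1/M$
centered at these points cover at least half of the sphere.

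\begin{lemma}\label{spread}
Well spread families exist for every $M\ge2$. The family
$\pm e_1,\dots,\pm e_N$ is well spread.
\end{lemma}

\begin{proof}
For independent random centers, the expected measure of the uncovered set is
$(1-1/M)^M<\frac12$.

For the second assertion let $p(a)=1/(2N)$ and $A_i=\{|\omega_i|>a\}$, so that
$\sigma(A_i)=1/N$. Given $\omega_i$, the other coordinates are uniformly
distributed on a sphere of radius $(1-\omega_i^2)^{1/2}$. For $j\ne i$ the
conditional probability of $A_j$ is therefore nonincreasing in $|\omega_i|$,
and $\sigma(A_i\cap A_j)\le N^{-2}$. The function $Y=\sum_i1_{A_i}$ thus
satisfies $\int Yd\sigma=1$ and $\int Y^2d\sigma\le2$. The Cauchy--Schwarz
inequality gives $\sigma\{Y>0\}\ge\frac12$.
\end{proof}

\begin{proposition}\label{few}
Suppose that $2^7\le\log M\le2^{-22}N$ and that $\theta_1,\dots,\theta_M$ are
well spread. Then the polyhedron (\ref{P}) satisfies
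\[
C(P)\le\Big(1-2^{-17}\,\frac{\log M}N\Big)S_N .
\]
\end{proposition}

\begin{proof}
Define $a>0$ by $p(a)=1/M$, and put $L=Na^2$. By (\ref{cap1}),
$L\le3\log M$. For $a_*=(\log M/(4N))^{1/2}$, inequality (\ref{cap2}) gives
$p(a_*)\ge\frac13M^{-3/4}\ge1/M$, so that $a\ge a_*$. Thus
\begin{equation}\label{L}
L\ge\tfrac14\log M\ge32,\qquad a^2\le2^{-20}.
\end{equation}
By scaling, $C(P)$ does not depend on $h$. We take
\[
\eps=\frac1{Na}=\frac aL,\quad b=a+28\eps,\quad h=ae^{31/L},\quad
\phi(t)=(1-L|t|)_+ .
\]
Then $\delta_0\le\frac12$ by hypothesis, and
$\delta_1\le Mp(b)\le e^{-14}<2^{-20}$ by (\ref{cap1}). For $|t|\le1/L$,
\[
(b+\eps)e^t\le ae^{30/L}<h,\qquad
he^{-t}-a\le a\big(e^{32/L}-1\big)\le64\eps ,
\]
where we used $e^x-1\le2x$ on $[0,1]$. Hence, on the support of $\phi$,
\[
\frac{1-\delta_0-\delta_1}{4(he^{-t}-a)^2}\ge2^{-16}\eps^{-2}.
\]

The functions $w$ and $\phi^2$ are even and nonincreasing in $|t|$, and the
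mean of $\phi^2$ over its support is $\frac13$. By Chebyshev's integral
inequality,
\[
\int\phi'^2w\,dt=L^2\int_{|t|<1/L}w\,dt\le3L^2\int\phi^2w\,dt
=3a^2\eps^{-2}\int\phi^2w\,dt .
\]
By (\ref{L}), $3a^2+\delta_1\le2^{-18}$. So (\ref{onedim}) holds with
\[
D=2^{-17}\eps^{-2}=2^{-17}NL\ge2^{-19}N\log M .
\]
The assertion now follows from Lemma~\ref{reduce} and the inequality
$J(u)\le S_N\|u\|_{2^*}^2$.
\end{proof}

\section{Proofs of the main results}

\noindent{\em Proof of Theorem~\ref{main}.} By (\ref{SN}), the ratio $S_N/N$
lies between two positive absolute constants. For $P\in\mathcal P_{M,N}$,
Theorem~\ref{lower} gives
\[
\kappa_N-C(P)\le S_N-C(P)\le\frac{S_N}N\min\{\log M+4,\,N\}.
\]
This proves both upper bounds, since the cube has $2N$ facets.

For the lower bound let $M'=\min\{M,\lfloor\exp(2^{-22}N)\rfloor\}$. If $N_0$
is large enough, then $\log M'\ge2^{20}$ and
$\log M'\ge2^{-23}\min\{\log M,N\}$. Take a well spread family of $M'$ vectors
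and the corresponding polyhedron $P\in\mathcal P_{M,N}$.
Proposition~\ref{few} and the inequality $\kappa_N\ge(1-4/N)S_N$ give
\[
\kappa_N-C(P)\ge\frac{S_N}N\big(2^{-17}\log M'-4\big)
\ge2^{-18}\,\frac{S_N}N\log M'.
\]
By Lemma~\ref{spread} the same argument applies to the cube, with $M'=2N$. \qed

\medskip
\noindent{\em Proof of Theorem~\ref{round}.} We first note that
\begin{equation}\label{ball}
\lambda(B)\ge\frac{(N-1)(N-3)}4 .
\end{equation}
Indeed, for $u\in C_0^\infty(B)$ and $\omega\in\Sph$, the function
$U(r)=r^{(N-1)/2}u(r\omega)$ satisfies
\[
\int_0^1u_r^2\,r^{N-1}dr=\int_0^1\Big(U'^2+\frac{(N-1)(N-3)}{4r^2}U^2\Big)dr .
\]
The one-dimensional Hardy inequality gives
$\int_0^1U'^2\,dr\ge\frac14\int_0^1U^2(1-r)^{-2}dr$, and integration in
$\omega$ yields (\ref{ball}).

Now fix $\gamma\in(\rho,1)$, and let $c$, $P$ and $u$ be as in
Proposition~\ref{many}. For large $k$ the sets
\[
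\Omega_k=\Big\{x:\ e^{k(|x|^2-1)}+\sum_je^{k(x\cdot\theta_j-\gamma)}<1\Big\}
\]
are smooth convex domains, and they increase to $P\cap B$. Let $\Omega$ be one
of them that contains $\supp u$ and $\rho\overline B$. Since $\Omega\subset P$,
the distance to $\partial\Omega$ does not exceed the distance to $\partial P$.
Therefore
\[
Q_\Omega(u)\le Q_P(u)\le(1-2c)J(u).
\]
By Lemma~\ref{ground}, $C(\Omega)\le(1-2c)S_N$. For large $N$ this is at most
$(1-c)\kappa_N$, because $\kappa_N/S_N\to1$ by Theorem~\ref{lower}.

Since $|x|\ge e^{-C/N}$ on the support of $u$, we also have
$J(u)\le\frac14N^2e^{2C/N}\|u\|_2^2$. Hence
$\lambda(\Omega)\le\frac14(1-2c)N^2e^{2C/N}$. By (\ref{ball}), this is at most
$(1-c)\lambda(B)$ for large $N$. \qed

\medskip
\noindent{\em Proof of Corollary~\ref{limits}.} The upper bounds follow from
Theorem~\ref{round} with $\rho=\frac12$, since $|\Omega|\le|B|$ there. By
H\"older's inequality and Theorem~\ref{lower},
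\[
\lambda(\Omega)|\Omega|^{2/N}\ge C(\Omega)\ge\vartheta_NS_N\ge\vartheta_N\kappa_N .
\]
The first Dirichlet eigenvalue of $B$ is the square of the first positive zero
of the Bessel function of order $N/2-1$, and equals $(\frac14+o(1))N^2$. It
bounds $\lambda(B)$ from above. Since $|B|^{2/N}=(2\pi e+o(1))/N$, formula
(\ref{SN}) gives $\lambda(B)|B|^{2/N}\le(1+o(1))S_N$. Both lower bounds follow.
\qed

\medskip
\noindent{\em Proof of Corollary~\ref{exist}.} We use only that $\Omega$ is
bounded, smooth and convex, and that $C(\Omega)<\kappa_N$. We claim that for
every $\eps\in(0,\kappa_N)$ there is $A_\eps$ such that
\begin{equation}\label{almost}
Q_\Omega(u)\ge(\kappa_N-\eps)\|u\|_{2^*}^2-A_\eps\|u\|_2^2,
\qquad u\in C_0^\infty(\Omega).
\end{equation}

For $u$ supported in a fixed compact subset of $\Omega$, this follows from
$S_N\ge\kappa_N$. For $u$ supported near a boundary point, write $u=d^{1/2}v$.
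Then
\[
Q_\Omega(u)=\int d\,|\nabla v|^2+\frac12\int\nabla d\cdot\nabla(v^2)
\ge\int d\,|\nabla v|^2,
\]
with equality when $\Omega$ is a half-space. Let $x'$ be the projection onto
the tangent plane at the point. In a small neighborhood, the differential of
the map $x\mapsto(x',d(x))$ is as close to an isometry as we wish. So the
half-space inequality gives (\ref{almost}) for such $u$.

For general $u$, take a finite smooth partition $\sum\chi_j^2=1$ on
$\overline\Omega$ subordinate to these neighborhoods. The claim follows from
\[
Q_\Omega(u)=\sum_jQ_\Omega(\chi_ju)-\int u^2\sum_j|\nabla\chi_j|^2,\qquad
\sum_j\|\chi_ju\|_{2^*}^2\ge\|u\|_{2^*}^2 .
\]
By density, (\ref{almost}) extends to $\mathcal H(\Omega)$.

Let $u_k$ be a minimizing sequence with $\|u_k\|_{2^*}=1$. It is bounded in
$\mathcal H(\Omega)$ and in $H^1_{loc}(\Omega)$. A subsequence therefore
converges to some $u$ weakly in $\mathcal H(\Omega)$, almost everywhere, and
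strongly in $L^2(\Omega)$. Put $t=\int|u|^{2^*}\le1$. The Brezis--Lieb lemma
\cite{BL} gives $\int|u_k-u|^{2^*}\to1-t$. By (\ref{almost}),
\[
C(\Omega)=Q_\Omega(u)+\lim Q_\Omega(u_k-u)
\ge C(\Omega)\,t^{2/2^*}+\kappa_N(1-t)^{2/2^*}.
\]
The right hand side is at least $C(\Omega)t+\kappa_N(1-t)$. Hence $t=1$, and
$u$ is a minimizer. \qed

\section{Concluding remarks}

The failure of the Faber--Krahn inequality does not depend on the Hardy
coefficient being critical. Replace $\frac14$ in the definition of $Q_\Omega$
by any $\mu\in(0,\frac14)$. If $\gamma<2\sqrt\mu$, there is $\Phi$ with
$\gamma^2\int\Phi'^2<\mu\int\Phi^2/\tau^2$, and the proof of
Proposition~\ref{many} goes through with $\mu$ in place of $\frac14$. The lower
bounds for the ball and for the half-space remain valid. So
Theorem~\ref{round} holds for this coefficient whenever $\rho<2\sqrt\mu$.

We have not tried to optimize the constants in Section 4. The values of $c$ and
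$c_1$ that the proofs give are very small, and the dimensions they require are
very large. The following questions are left open.

{\bf 1.} Do the two sequences in (\ref{ratios}) converge, and do they have the
same limit? We have located their limit points in $[\frac45,1-c]$, but we have
not found their values.

{\bf 2.} Does the ball minimize $\lambda(\Omega)$ among convex domains of given
volume in low dimensions, for instance in $\R^2$ and $\R^3$?

{\bf 3.} Theorem~\ref{main} concerns the worst polyhedron with a given number
of facets. Is there a geometric quantity that gives the order of
$\kappa_N-C(\Omega)$ for each individual convex domain?

{\bf 4.} The $L^p$ analog of (\ref{HSM}) holds on convex domains with a
constant depending only on $N$ and $p$, by \cite{FL} for $2\le p<N$ and by
\cite{BKS} for $1<p<2$. What replaces $\min\{\log M,N\}$ in
Theorem~\ref{main} when $p\ne2$?

\end{document}
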